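# A square-root law for network MIMO with distributed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose K cooperating transmitters serve K users, but only m of the transmitters know the channel. We prove that the sum degrees of freedom equal √(mK) + O(m). For one informed transmitter the answer is √K up to an additive constant; the previous bounds were 2 and K. We also give bounds for arbitrary estimation accuracies. They are tight within absolute constants for two natural families, and they determine the value of a total CSI budget within a factor O(√log K).

## 1. The problem and the results

There are K ≥ 2 single-antenna transmitters and K single-antenna users. Every transmitter knows the independent uniform messages W = (W₁,…,W_K). In slot t,

$$Y(t)=\mathbf H(t)X(t)+z(t),\qquad \hat{\mathbf H}^{(j)}(t)=\mathbf H(t)+P^{-\alpha_j/2}\mathbf\Delta^{(j)}(t).$$

All entries of $\mathbf H$, $\mathbf\Delta^{(j)}$ and z, over all slots, are independent $\mathcal{CN}(0,1)$. The input of transmitter j is a function of W and of its own estimates $\hat{\mathbf H}^{(j)}$ up to the current slot. The average total power is at most P, and the receivers know the channel matrices.

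The accuracies satisfy 1 ≥ α₁ ≥ … ≥ α_K ≥ 0, and we put α_{K+1} = 0. With C(P) the sum capacity, the sum degrees of freedom (DoF) are

$$D=\limsup_{P\to\infty} C(P)/\log P .$$

Logarithms are to base 2.

This is the distributed-CSIT broadcast channel of [1–3] under Rayleigh fading. Li, de Kerret, Gesbert and Gresset [1] analyze regularized zero-forcing on it for large K. They point out that its capacity is unknown, and that even its DoF are only partly understood for general K.

### Previous results

- If all transmitters share one estimate of accuracy α, then D = 1 + (K−1)α. The converse is due to Davoodi and Jafar [4].
- For K = 2, de Kerret and Gesbert [2] achieve 1 + α₁.
- Bazco-Nogueras, de Kerret, Gesbert and Gresset [3] prove the *centralized bound* D ≤ 1 + (K−1)α₁. They achieve it when α₁ = … = α_m ≤ 1/(1+K(K−m−1)) for some m < K. They also give a scheme for general accuracies, without a matching converse.
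- The question of how many informed antennas are needed is studied in [5], for two multi-antenna users.

For one perfectly informed transmitter and K−1 blind ones, these results give 2 ≤ D ≤ K. I know of no earlier lower bound for that case that is unbounded in K, and of no better upper bound.

### New results

**Theorem 1.** Let 1 ≤ m ≤ K. If α₁ = … = α_m = 1 and all other α_j are 0, then

$$\boxed{\ \sqrt{mK}-\frac m2-1\ \le\ D\ \le\ \sqrt{mK}+2m+3.\ }$$

Thus D ~ √(mK) whenever m = o(K). A single informed transmitter gives √K − 3/2 ≤ D ≤ √K + 5. The upper bound holds for all codes, linear or not.

**Theorem 2.** For arbitrary accuracies,

$$\frac13\max\Big\{\sqrt{K\alpha_1},\ \max_m\alpha_m\sqrt{mK}\Big\}\le D\le \min_{0\le m\le K}\Big[2+2K\alpha_{m+1}+14\sum_{\substack{i=1,2,4,8,\dots\\ i\le m}}\sqrt{i\alpha_iK}\Big].$$

**Corollary 3.** Write ≍ for equality within absolute constant factors.

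1. If α₁ = α and all other accuracies are β, then D ≍ 1 + √(Kα) + Kβ.
2. If m ≥ 1 accuracies are 1 and the others are β, then D ≍ √(mK) + Kβ.
3. For 0 < B ≤ K, the supremum of D subject to Σα_j ≤ B lies between √(KB)/5 and 2 + 20√(KB log 2K). Sharing the budget equally gives at most 1 + B.

*Proof.* Parts 1 and 2 follow directly from Theorem 2 and D ≥ 1. For the lower bound in part 3, give accuracy 1 to ⌊B⌋ transmitters, or accuracy B to one if B < 1. For the upper bound take m = K, note that Σ iα_i ≤ 2B over powers of two, and apply Cauchy–Schwarz. The last sentence is the centralized bound. ∎

## 2. Achievability

In each slot, ρ blind transmitters send ρ symbols for one user. The informed transmitters later convey *sums* of the vectors sent to all K users. A sum has ρ+m coordinates and gives every user one useful equation. The informed transmitters can supply m coordinates per slot, which leads to the condition ρ(ρ+m) ≤ mK.

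Such sums appear in blind alignment [6] and in computation broadcast [7]. Retransmission by an informed node is used in [3], and alignment by monomials comes from [8, 9]. The new step is to convey the sums modulo the integers while the blind transmitters keep sending fresh data.

**Proposition 4.** Let m, ρ ≥ 1 and r = m+ρ. If r ≤ K and ρr ≤ mK, then D ≥ ρα_m.

### 2.1 Two Diophantine facts

Let $\|x\|_{\mathbb T}$ be the distance from x to the nearest vector of Gaussian integers. We use two published theorems.

**Kleinbock–Margulis [10].** Let 1, f₁,…,f_M be linearly independent real polynomials. For almost every x, the vector ξ = (f₁(x),…,f_M(x)) has the following property. For every η > 0 there is c > 0 such that

$$\|a\cdot\xi\|_{\mathbb T}\ge c\|a\|^{-M-\eta},\qquad \|b\xi\|_{\mathbb T}\ge c|b|^{-1/M-\eta}$$

for all nonzero $a\in\mathbb Z^M$ and $b\in\mathbb Z$. Taking real and imaginary parts extends this to Gaussian integers.

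**Khinchine's flatness theorem [11].** There is a constant depending only on the dimension with the following property. If every nonzero integer linear functional varies by more than this constant on a convex body, then the body contains an integer point.

Assume α_m > 0. We use only transmitters 1,…,r, so channel matrices are now K×r. Fix ν ≥ 1. Let $\mathcal M_\nu$ be the set of monomials of degree at most ν in the real and imaginary parts of the entries of a K×r matrix. Put $N=|\mathcal M_\nu|$ and $N'=|\mathcal M_{\nu-1}|$, so that N′/N = ν/(ν+2Kr).

Let $\mathbf H^{k,j}$ denote $\mathbf H$ with 1 subtracted from entry (k, m+j).

**Lemma 5.** There are an invertible $\mathbf A\in\mathbb C^{r\times r}$, a real γ and a constant c₀ such that, for almost every $\mathbf H$, the following hold for all sufficiently large integers q.

(a) For any targets $\theta_{j,f}\in\mathbb C^r$ there is $u\in\mathbb C^m$ with $\|u\|\le c_0q^{KN+1}$ and

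$$\Big\|\gamma^{j-1}f(\mathbf H\mathbf A^{-1})\,\mathbf A\binom u0-\theta_{j,f}\Big\|_{\mathbb T}\le \frac{c_0}{q}\qquad(j\in[\rho],\ f\in\mathcal M_\nu).$$

(b) For all k ∈ [K], j ∈ [ρ] and Gaussian integers b with $0<|b|\le2q^{KN'-1}$,

$$\max_{t\in[K],\,f\in\mathcal M_{\nu-1}}\|\gamma^tf(\mathbf H^{k,j})\,b\|_{\mathbb T}\ge q^{-1+1/(2KN')}.$$

*Proof.* By Fubini, it suffices to prove both claims for almost every $(\mathbf H,\mathbf A,\gamma)$. Part (b) is the Kleinbock–Margulis theorem with M = KN′ and η small.

For (a), replace the variable $\mathbf H$ by $\tilde{\mathbf H}=\mathbf H\mathbf A^{-1}$. This change of variables preserves null sets. Consider

$$\xi=\big(\gamma^{j-1}f(\tilde{\mathbf H})\big)_{j,f}\in\mathbb R^{\rho N}.$$

One coordinate of ξ is 1. Applying Kleinbock–Margulis to the others shows that, for almost every $(\tilde{\mathbf H},\gamma)$,

$$|a\cdot\xi|\ge c\|a\|^{-\rho N}\qquad(0\ne a\in\mathbb Z[\mathrm i]^{\rho N}).$$

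Fix such a pair. Draw $\mathbf A$ with independent $\mathcal{CN}(0,1)$ entries, and let $\mathbf A_0$ be its first m columns.

For a ρN×r Gaussian-integer matrix $\mathbf M$, put $p(\mathbf M)=\xi^{\mathsf T}\mathbf M$. The points $p(\mathbf M)$ with Frobenius norm $\|\mathbf M\|\le q$ are δ-separated, where $\delta=c(2q)^{-\rho N}$. There are $O(\delta^{-2r})$ of them, and $O((s/\delta)^{2r})$ of the nonzero ones have norm at most s. Since r > m, summing over dyadic s ≤ 1 gives

$$\sum_{0<\|\mathbf M\|\le q}\|p(\mathbf M)\|^{-2m}=O(q^{2r\rho N}).$$

Put $\kappa=q^{-KN-1}$. For fixed p we have $\Pr(\|p\mathbf A_0\|<\kappa)\le(\kappa/\|p\|)^{2m}$. The probability that this happens for some $\mathbf M$ in the sum is therefore

$$O(q^{2r\rho N-2mKN-2m})=O(q^{-2}).$$

By Borel–Cantelli, almost surely it does not happen for large q.

For such q, consider the symmetric convex body

$$\mathcal C=\{\xi(\mathbf A_0u)^{\mathsf T}+\mathbf E:\ \|u\|\le1/\kappa,\ \|\mathbf E\|\le1/q\}\subset\mathbb C^{\rho N\times r}.$$

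Every nonzero integer functional has the form $\mathbf X\mapsto\operatorname{Re}\sum M_{ab}X_{ab}$. Its maximum on $\mathcal C$ is

$$\|p(\mathbf M)\mathbf A_0\|/\kappa+\|\mathbf M\|/q\ \ge\ 1.$$

By the flatness theorem, every translate of $c_0\mathcal C$ contains an integer point, with c₀ depending only on the dimension. This is (a). ∎

### 2.2 Proof of Proposition 4

Let $q=\lfloor P^{\alpha_m/(2KN+6)}\rfloor$. We transmit $q^{3/2}x$ with $\|x\|=O(q^{KN+1})$, which meets the power constraint for large P. After rescaling, the receivers observe $\mathbf Hx$ with noise of order $q^{-3/2}$.

A block consists of n₀ frames of K slots. In slot k of every frame, each of the transmitters m+1,…,r sends user k a fresh symbol. This symbol is a uniform Gaussian integer with real and imaginary parts in $\{1,\dots,q^{KN'-1}\}$. Transmitters 1,…,m are silent in the first frame.

Write a ≡ b if $\|a-b\|_{\mathbb T}=O(1/q)$. The implied constant may depend on the channel and noise realizations in the block, but not on q or the symbols.

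**Encoding.** Suppose first that transmitters 1,…,m know the channel exactly. Let $(\mathbf H_l,x_l)$, l ∈ [K], be the channels and inputs of one frame. Let $(\mathbf H'_t,x'_t)$, t ∈ [K], be those of the next. By Lemma 5(a), the first m coordinates of $x'_t$ can be chosen so that

$$\gamma^{j-1}f(\mathbf H'_t\mathbf A^{-1})\,\mathbf Ax'_t\equiv\gamma^t\sum_{l=1}^Kf(\mathbf H_l^{l,j})\,x_l\qquad(j\in[\rho],\ f\in\mathcal M_\nu).\tag{1}$$

The contribution of the other coordinates of $x'_t$ is known and is absorbed in the targets. Only past and current channels are used.

**Decoding.** Fix a user k and $f\in\mathcal M_{\nu-1}$. For each c ∈ [r], the function $\mathbf B\mapsto f(\mathbf B)B_{kc}$ is a Gaussian-integer combination of two members of $\mathcal M_\nu$. Take this combination of the c-th coordinates of (1), and sum over c. The result is

$$\gamma^{j-1}f(\mathbf H'_t\mathbf A^{-1})(\mathbf H'_tx'_t)_k\equiv\gamma^t\sum_lf(\mathbf H_l^{l,j})(\mathbf H_lx_l)_k-\gamma^tf(\mathbf H_k^{k,j})\,(x_k)_{m+j}.$$

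User k has observed $(\mathbf H'_tx'_t)_k$ and every $(\mathbf H_lx_l)_k$. It therefore knows the last term modulo ℤ[i], within O(1/q), for all t and f. By Lemma 5(b), this determines its symbol $(x_k)_{m+j}$ when q is large.

**Separate noisy estimates.** As in [12], we make the transmitters agree by rounding. Each of the first m transmitters rounds its estimates to a grid of spacing $q^{-KN-2}$. The estimation errors have standard deviation at most $q^{-KN-3}$. So, with probability tending to one, all of them obtain the rounding of the true channel in every slot of the block.

Each of them runs the whole recursion with its rounded matrices. In each slot it chooses u in the ball $\|u\|\le c_0q^{KN+1}$ to minimize the largest error in (1), with a common tie-breaking rule. It then sends its own coordinate of u.

Rounding changes each side of (1) by $O(q^{-KN-2}\cdot q^{KN+1})$, uniformly on this ball. Hence, when the roundings agree, (1) still holds for the true matrices.

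**Rate.** All symbols outside the last frame are decoded with probability tending to one. By Fano's inequality and an outer code across independent blocks,

$$D\ge\frac{n_0-1}{n_0}\cdot\frac{KN'-1}{KN+3}\,\rho\alpha_m .$$

Let n₀ and ν tend to infinity. ∎

### 2.3 The lower bounds in Theorems 1 and 2

Zero-forcing gives D ≥ mα_m. Indeed, restrict to m transmitters and m users, and let s be Gaussian with power a small constant times $P^{\alpha_m}$. Transmitter j sends the j-th entry of $\operatorname{adj}(\hat{\mathbf H}^{(j)})s$. User k then receives $\det(\mathbf H)s_k$ plus a disturbance of bounded power.

Now take ρ = ⌊√(mK) − m/2⌋, so that ρ(ρ+m) ≤ mK. If ρ > m, then ρ+m < K and Proposition 4 applies. In all cases,

$$D\ge\alpha_m\max\{m,\lfloor\sqrt{mK}-m/2\rfloor\}\ge\tfrac25\alpha_m\sqrt{mK}.$$

This includes the lower bound of Theorem 1.

It remains to show 3D ≥ √(Kα₁). Since D ≥ 1, assume Kα₁ > 1. Take m = 1 and ρ = ⌊√(K/α₁)⌋ ≤ K−1, and send each frame with transmitter 1 silent.

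Transmitter 1 computes the right sides of (1) from its estimates, modulo ℤ[i] and to precision 1/q. These are Kρ²N complex numbers, or at most ρ²α₁ log P bits per frame. It broadcasts them in separate slots as a common message, at one DoF. Decoding is as before and uses only Lemma 5(b), whose proof does not need ρr ≤ mK. Thus

$$D\ge\frac{K\rho\alpha_1}{K+\rho^2\alpha_1}\ge\frac{\sqrt{K\alpha_1}-1}{2}.$$

Together with D ≥ 1, this proves the claim. ∎

## 3. A structure lemma for the converse

### 3.1 Conventions

By symmetry and time sharing, there is a sequence of codes with block length n → ∞, P → ∞, vanishing error probability, and equal rates (d+o(1)) log P, where d = D/K. We write A ≲ B for A ≤ B + o(1) along this sequence, and ≃ when both directions hold. Constants C and O(·) depend only on K.

Add a silent transmitter K+1 of accuracy 0, and fix 0 ≤ m ≤ K. Floors act on real and imaginary parts. Over the whole block, define

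$$U_j=\lfloor X_j\rfloor,\qquad U=(U_1,\dots,U_m),\qquad V=(\lfloor X_j\rfloor)_{j>m}.$$

Split row k of the channel accordingly as $(a_k,b_k)$, and put

$$S_k(t)=\lfloor b_k(t)V(t)\rfloor .$$

We also introduce a virtual user ∗. Its row $b_*(t)$ is standard Gaussian and independent of everything else, and $S_*$ is defined in the same way.

Let Ω collect all channels, including $b_*$, and all estimates. The symbols ℍ and 𝕀 denote ordinary entropy and mutual information. We put

$$H(A|B)=\frac{\mathbb H(A|B,\Omega)}{n\log P},$$

and define I likewise.

The sequence $Y_k-a_kU-S_k$ is the noise plus a rounding term of bounded power. Therefore

$$\mathbb I(W_k;Y_k|U,S_k,\Omega)\le h(Y_k-a_kU-S_k)-h(z_k)=O(n).$$

Fano's inequality and the power constraint give

$$H(W_k|U,S_k)\simeq0,\qquad H(U_j)\lesssim1.\tag{2}$$

Call a discrete variable Λ *negligible* if ℍ(Λ) = O(n log log P).

**Boxes.** A *box* is a product $R=\prod_{t=1}^nR_t$, where $R_t$ is a dyadic cube of side $2^{\ell_t}\ge1$ in the integer lattice containing V(t). Its *shape* is $(\ell_t)_t$. For a ∈ [0,1] and w = ⌈(a/2) log P⌉, put

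$$|R|=2\sum_t\ell_t,\qquad |R|_a=2\sum_t\min(\ell_t,w).$$

For a random box, let λ(R) and $\lambda_a(R)$ be the expectations of these two quantities divided by n log P. Note that $\lambda_a(R)\lesssim a$.

If V ∈ R, then given R and Ω the variable $S_k(t)$ takes at most $C(1+\|b_k(t)\|)^24^{\ell_t}$ values. Hence

$$H(S_k|R)\lesssim\lambda(R)\qquad(k\in[K]\cup\{*\}).\tag{3}$$

Let R₀ be the box containing V for which $\ell_t$ is least such that all real coordinates of V(t) lie in $[-2^{\ell_t},2^{\ell_t})$. The power constraint and Jensen's inequality give λ(R₀) ≲ 1.

A nonnegative integer variable of mean μ has entropy at most log(e(1+μ)). It follows that the shape of any random box inside R₀ is negligible. So is R₀ itself, which is determined by its shape and O(n) signs. In particular, (3) gives $H(S_*)\lesssim1$.

**Admissible variables.** Fix 1 ≤ i ≤ m+1 and J ⊆ [K]. Let Θ consist of the estimates of transmitters i,…,K+1 and the rows $b_k$ for k ∈ J. A discrete variable is *(i,J)-admissible* if it is a function of (W,Θ,Λ) for some negligible Λ.

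The variable V is always admissible. Since W is independent of Ω, every admissible G satisfies

$$\mathbb I(\Omega;V,G|\Theta)\le\mathbb H(\Lambda)=O(n\log\log P).\tag{4}$$

Given Θ, the entries of the rows $b_k(t)$, k ∈ [K]∖J, are independent Gaussians. Their variance is $(1+\sum_{j\ge i}P^{\alpha_j})^{-1}$, which is within a constant factor of $P^{-\alpha_i}$.

### 3.2 The box lemma

The lemma finds a box around V inside which L unknown projections of V are nearly independent and uniform. It also bounds the cost of describing that box. The collision estimate is in the spirit of aligned image sets [4], and the choice of a densest box is borrowed from Frostman-type arguments in geometric measure theory.

**Lemma 6.** Let G be (i,J)-admissible and determine a box R with V ∈ R ⊆ R₀. Let 1 ≤ L ≤ K. There is an (i,J)-admissible box Q with V ∈ Q ⊆ R such that

$$H(Q|G)\lesssim L\big(\lambda(R)-\lambda(Q)\big),\tag{5}$$

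and such that, for every L-element set A ⊆ ([K]∖J) ∪ {∗},

$$H(S_A|G)\gtrsim H(Q|G)+L\lambda(Q)-|A\setminus\{*\}|\,\lambda_{\alpha_i}(R).\tag{6}$$

*Proof.* Let p be the conditional law of V given (G,Θ). For v in its support, choose a box Q(v) with v ∈ Q(v) ⊆ R that maximizes

$$\phi(Q)=p(Q)\,2^{-L|Q|}.$$

Put θ(v) = ⌊−log φ(Q(v))⌋. Comparison with R shows that 0 ≤ θ(v) ≤ L|R|. Write Q = Q(V) and θ = θ(V). Then θ is negligible.

Let $N_R=\prod_t(1+\ell_t)$ be the number of shapes of sub-boxes of R. By Jensen's inequality, $\mathbb E\log N_R=O(n\log\log P)$. The numbers $p(Q')/N_R$ sum to one over all sub-boxes Q′ of R. Gibbs' inequality therefore gives

$$\mathbb H(Q|G,\Omega)+L\,\mathbb E|Q|\le\mathbb E\theta+1+\mathbb E\log N_R.\tag{7}$$

Since θ ≤ L|R|, this proves (5).

For (6), let $S_A(v)$ be the outputs that v would produce on the actual channel, and define

$$\pi=p\{v:\ \theta(v)=\theta(V),\ S_A(v)=S_A(V)\}.$$

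Let $\bar\pi$ be the average of π when (V,G,Θ) is held fixed and $b_A$ is redrawn from its law given Θ.

For v ∈ R, let $\ell'_t\le\ell_t$ be the least nonnegative integer such that all real coordinates of v(t) − V(t) are smaller than $2^{\ell'_t}$ in absolute value. A collision at user k in slot t requires $|b_k(t)(v(t)-V(t))|<\sqrt2$. With w = ⌈(α_i/2) log P⌉, this has probability at most

$$\min(1,C4^{w-\ell'_t})\le C\,4^{\min(w,\ell_t)-\ell'_t}.$$

For the virtual user the same bound holds with w = 0. These events are independent over k and t.

For a fixed vector ℓ′, the corresponding points v lie in at most Cⁿ boxes of shape ℓ′. Suppose one of these boxes, Q′, contains a support point v with θ(v) = θ. Then Q′ ⊆ R, and maximality gives $\phi(Q')\le\phi(Q(v))\le2^{-\theta}$. Summing over these boxes and over ℓ′, we get

$$\bar\pi\le N_R\,C^n\,2^{-\theta+|A\setminus\{*\}|\,|R|_{\alpha_i}}.\tag{8}$$

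The Donsker–Varadhan inequality gives

$$\mathbb E\log(\pi/\bar\pi)\le\mathbb I(\Omega;V,G|\Theta).$$

Given (G,Ω), the pair $(S_A,\theta)$ is a function of V, and π is the probability of its realized value under p. Data processing for relative entropy gives

$$\mathbb E\log(1/\pi)\le\mathbb H(S_A,\theta|G,\Omega)+\mathbb I(V;\Omega|G,\Theta).$$

By (4), both mutual informations are O(n log log P). Combining the last two displays with (7) and (8) proves (6). ∎

Take L = 1 in the lemma. By (3), every user k, real or virtual, satisfies $H(S_k,Q|G)\lesssim H(Q|G)+\lambda(Q)$. Comparing with (6) gives

$$H(S_*|G)-\lambda_{\alpha_i}(R)\lesssim H(S_k|G)\lesssim H(S_*|G)\qquad(k\notin J),\tag{9}$$

and, for the box obtained with L = 1,

$$H(Q|G,S_*)\simeq0,\qquad H(S_*|G,Q)\simeq\lambda(Q).\tag{10}$$

## 4. The upper bound in Theorem 1

Now α_{m+1} = 0. We use Lemma 6 with i = m+1, so the loss terms in (6) and (9) vanish.

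By (2), $S_k$ acts as a cache and U as a broadcast. We reveal users one at a time, as in the coded-caching converse of [13]. Revealing nested boxes along the way is what produces the sharp constant.

**Construction.** Fix 2 ≤ s ≤ K and put Q₀ = R₀. At step j = 1,…,s, users $k_1,\dots,k_{j-1}$ have already been chosen. Apply Lemma 6 with

$$L=j,\quad J=\varnothing,\quad R=Q_{j-1},\quad G=(Q_0,\dots,Q_{j-1},W_{k_1},\dots,W_{k_{j-1}}),$$

and call the resulting box $Q_j$. Put

$$G_j=(G,Q_j),\qquad F_j=(G_j,S_{k_1},\dots,S_{k_{j-1}}),\qquad \mu_j=\lambda(Q_{j-1})-\lambda(Q_j).$$

Then μ_j ≥ 0 and Σμ_j ≲ 1. Also, $F_j$ is $(m+1,\{k_1,\dots,k_{j-1}\})$-admissible.

Among the users not yet chosen, let $k_j$ maximize $I(U;S_k|F_j,W_k)$, and call the maximum $g_j$. For every k ∈ [K], define

$$u_j(k)=H(W_k|U,G_j),\qquad v_j(k)=I(W_k;S_*|F_j).$$

**One step.** We claim that

$$g_j\gtrsim u_j(k)-v_j(k)\qquad\text{for all }k\in[K].\tag{11}$$

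For an earlier user the right side is zero. So let k be any other user.

Apply (6) with $A=\{*,k_1,\dots,k_{j-1}\}$. It gives $H(S_A|G_j)\gtrsim j\lambda(Q_j)$. By (3), the j−1 real users account for at most $(j-1)\lambda(Q_j)$ of this entropy. Hence $H(S_*|F_j)\gtrsim\lambda(Q_j)$, and (9) gives

$$H(S_k|F_j,W_k)\simeq H(S_*|F_j,W_k)\gtrsim\lambda(Q_j)-v_j(k).$$

On the other hand, (2) and (3) give

$$H(S_k|U,F_j,W_k)\le H(S_k,W_k|U,G_j)-u_j(k)\lesssim\lambda(Q_j)-u_j(k).$$

Subtracting proves (11).

**Summing the steps.** The variable $F_{j+1}$ contains $(F_j,W_{k_j},S_{k_j})$. Also, (9) applied to $F_j$ and to $(F_j,W_k)$ shows that $v_j(k)\simeq I(W_k;S_{k_j}|F_j)$ for every k. The chain rule therefore gives

$$\sum_jg_j\le H(U)\lesssim m,\qquad \sum_jv_j(k)\lesssim H(W_k)\simeq d,\qquad \sum_jv_j(k_j)\le H(S_*)\lesssim1.\tag{12}$$

By (11) and (12), $\sum_ju_j(k_j)\lesssim m+1$. Now expand $H(U,G_j)$ in the order $U,Q_0,Q_1,W_{k_1},Q_2,\dots$ and use (5):

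$$H(U,G_j)\lesssim m+\sum_{l<j}u_l(k_l)+\sum_{l\le j}l\mu_l\lesssim2m+1+\sum_{l\le j}l\mu_l.$$

Consequently,

$$\sum_{k=1}^Ku_j(k)\ge H(W|U,G_j)\gtrsim D-2m-1-\sum_{l\le j}l\mu_l.$$

Moreover,

$$\sum_{j=1}^s\sum_{l\le j}l\mu_l=\sum_{l=1}^s l(s+1-l)\mu_l\lesssim\frac{(s+1)^2}{4}.$$

Sum (11) over all j and k, use (12), and pass to the limit:

$$mK\ge s(D-2m-1)-\frac{(s+1)^2}{4}-D.$$

With t = s−1, this reads

$$D\le\frac{mK}{t}+\frac t4+2m+2+\frac{2m+2}{t}\qquad(1\le t\le K-1).\tag{13}$$

**Choosing t.** Let x = √(mK). Since D ≤ K, we may assume K > x+2m+3, that is,

$$(\sqrt K-2\sqrt m)(\sqrt K+\sqrt m)>3.$$

Then K > 4m, and K − 2x > 3√K/(√K+√m) > 2. So t = ⌈2x⌉ satisfies 4m+1 ≤ t ≤ K−1. For this t,

$$\frac{x^2}{t}+\frac t4=x+\frac{(t-2x)^2}{4t}\le x+\frac1{4t},\qquad \frac{2m+9/4}{t}<1.$$

Hence (13) gives D ≤ √(mK) + 2m + 3. Theorem 1 is proved. ∎

## 5. The upper bound in Theorem 2

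The idea is that transmitters of accuracy α can exploit only a window of α log P bits in each received symbol. Revealing that window is cheaper than revealing the whole symbol.

Write $U_{\ge i}=(U_i,\dots,U_m)$, which is empty for i = m+1.

**Lemma 7.** Let 1 ≤ i < i′ ≤ m+1 and $T=(S_*,U_i,\dots,U_{i'-1})$. Let F be (m+1,J)-admissible and contain R₀, and let k ∈ [K]∖J. There is an (m+1, J∪{k})-admissible Z with H(Z) ≲ α_i such that

$$H(W_k|F,U_{\ge i'},S_k)\lesssim H(W_k|F,U_{\ge i},S_k)+2\Delta,\qquad \Delta:=I(T;Z,W_k|F,U_{\ge i'}).$$

*Proof.* The variable $G=(F,U_{\ge i})$ is (i,J)-admissible. Let Q be its box from Lemma 6 with L = 1 and R = R₀, and let $(\ell_t)$ be the shape of Q. Put

$$w=\lceil(\alpha_i/2)\log P\rceil,\qquad e_t=\max(\ell_t-w,0),\qquad \bar Z(t)=\lfloor2^{-e_t}S_k(t)\rfloor.$$

Let Z consist of the shape of Q and the real and imaginary parts of all $\bar Z(t)$ modulo $2^w$. Shapes are negligible. So Z is admissible as claimed, H(Z) ≲ α_i, and $H(Z|S_k)\simeq0$.

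Let $c_t$ be the lowest corner of $Q_t$, and let $\hat b_k=\mathbb E[b_k|\Theta]$, with Θ as in the definition of (i,J)-admissibility. The variable

$$\hat Z(t)=\lfloor2^{-e_t}\hat b_k(t)(V(t)-c_t)\rfloor$$

is (i,J)-admissible. Given (Q,Ω):

- $\bar Z(t)$ lies in a known disc of radius $C2^w(1+\|b_k(t)\|)$;
- $\bar Z(t)-\hat Z(t)$ lies in a known disc of radius $C(1+2^w\|b_k(t)-\hat b_k(t)\|)$, and this radius has bounded second moment.

Thus, given (Q,Ω), each of $Z,\bar Z,\hat Z$ determines the others up to O(n) bits of entropy.

Given $\bar Z$ and Q, only $2\sum_te_t$ bits of $S_k$ remain. Hence

$$H(S_k|Q,Z)\lesssim\lambda(Q)-\lambda_{\alpha_i}(Q).$$

Next apply (9) to $(G,Q,\hat Z,W_k)$ with outer box Q, replace $\hat Z$ by Z, and use (10):

$$H(S_k|G,Q,Z,W_k)\gtrsim\lambda(Q)-\lambda_{\alpha_i}(Q)-I(S_*;Z,W_k|G,Q).$$

Subtracting, and using $H(Q|G,S_*)\simeq0$, we obtain

$$I(W_k;S_k|G,Q,Z)\lesssim I(S_*;Z,W_k|G,Q)\lesssim I(S_*;Z,W_k|G)\le\Delta.$$

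Finally,

$$\begin{aligned}
H(W_k|F,U_{\ge i'},S_k)&\lesssim H(W_k|F,U_{\ge i'},Z)\\
&\le H(W_k|G,S_*,Z)+\Delta\\
&\lesssim H(W_k|G,Q,Z)+\Delta\\
&\lesssim H(W_k|G,S_k)+2\Delta.\qquad\blacksquare
\end{aligned}$$

*Proof of the upper bound.* Let m be the number of transmitters with α_j > d/2. For any m′ < m we have $D<2K\alpha_{m'+1}$. So it suffices to prove

$$D\le2+14\sum_i\sqrt{i\alpha_iK},$$

where i runs over the powers of two that are at most m.

Start with F = R₀ and J = ∅. Write $\varepsilon_i(k)=H(W_k|F,U_{\ge i},S_k)$ for the current F. These quantities can only decrease as F grows, and ε₁(k) ≃ 0 by (2).

Run one stage for each i, in increasing order, with

$$i'=\min(2i,m+1),\qquad \delta_i=\sqrt{12i\alpha_i/K}.$$

While some user has $\varepsilon_{i'}(k)>\varepsilon_i(k)+\delta_i$, add the pair $(Z,W_k)$ from Lemma 7 to F, and add k to J. A user already in J has both quantities equal to zero, so no user is added twice.

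The potential $H(T|F,U_{\ge i'})$ is at most 2i + o(1) at the start of the stage. Each addition lowers it by Δ ≳ δ_i/2. Each addition also raises H(F) by at most α_i + d + o(1), and α_i + d < 3α_i. After the last stage, therefore,

$$H(F)\lesssim\sum_i\frac{12i\alpha_i}{\delta_i},\qquad H(W_k|F,S_k)\lesssim\sum_i\delta_i\quad\text{for all }k.$$

For k ∉ J, apply (9) with index m+1 to F and to $(F,W_k)$. This gives

$$I(W_k;S_k|F)\lesssim I(W_k;S_*|F)+\alpha_{m+1}.$$

Since α_{m+1} ≤ d/2, it follows that $H(W_k|F,S_*)\lesssim\sum_i\delta_i+d/2$. The same bound is trivial for k ∈ J. Hence

$$D\simeq H(W)\le H(F,S_*)+\sum_kH(W_k|F,S_*)\lesssim1+\sum_i\Big(\frac{12i\alpha_i}{\delta_i}+K\delta_i\Big)+\frac D2.$$

Each summand equals $2\sqrt{12\,i\alpha_iK}$, and 4√12 < 14. Theorem 2 is proved. ∎

## 6. Scope

The converse in Theorem 1 uses nothing about the informed inputs except their power. It also allows the blind transmitters to pool their estimates and to see them noncausally. The scheme does not need the estimation errors to be independent across transmitters.

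Theorem 1 therefore also covers multi-antenna transmitters, with m counting informed antennas. It covers errors correlated across transmitters as in [1], provided that the channel's variance given the pooled blind estimates stays bounded away from zero.

Three things are not settled here.

- The O(m) term in Theorem 1 is not determined. For m = μK and large K, the theorem gives D/K = √μ + O(μ), and its upper bound improves on D ≤ K only when μ < 1/4.
- The bounds of Theorem 2 do not match for every accuracy profile, for example when many transmitters have a small positive accuracy and the rest are blind.
- Like other asymptotic alignment schemes, ours needs extremely high SNR. The results do not identify the best precoder at practical SNR.
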